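\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\Mxw}{\mathrm{Mxw}^\circ}
\newcommand{\sMxw}{\mathbb{M}\mathrm{xw}^\circ}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ST}{\mathsf{ST}}
\newcommand{\fin}{\hfill$\Diamond$}
\DeclareMathOperator{\Cone}{Cone}

\title{Abelian duality as a swap of Deligne complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
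Elliott, Gwilliam, Saberi, and Williams showed that the charge-discretized $p$-form and $(n-p-2)$-form Maxwell theories are isomorphic as sheaves of derived stacks. We give a shorter proof: each theory is the quotient of a sum of two Deligne complexes by its equation of motion, and duality exchanges the summands. The same presentation computes compactifications along closed Riemannian manifolds without homological perturbation theory. The answer contains a sheaf of massive modes that is absent from their compactification formula, and we show that the formula fails without it.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Abelian duality trades a gauge field for another whose field strength is Hodge dual to the first. Electromagnetic duality in four dimensions, T-duality in two, and the passage from a photon to a periodic scalar in three are all instances. The main theorem of Elliott, Gwilliam, Saberi, and Williams~\cite[\S5.3]{EGSW} makes this precise for classical theories: once electric and magnetic charges are both discrete, dual theories have isomorphic derived moduli stacks, naturally in the spacetime.

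The physical reason is that the equation $\star F=\kappa G$ can be read in either direction. Our aim is to present the theories so that this reason is the entire proof. In outline,
\begin{itemize}
\item we write Maxwell theory as a quotient of two Deligne complexes (Lemma~\ref{lmm: quotient});
\item we deduce the duality theorem, in full generality, by exchanging them (Theorem~\ref{thm: duality}); and
\item we use the same quotient to prove a corrected form of the compactification theorem of~\cite[\S6.2]{EGSW} (Theorem~\ref{thm: compact}), and give a counterexample to the original form (Proposition~\ref{prp: counter}).
\end{itemize}
The proof of duality is complete at the end of Section~\ref{sec: statement} and uses nothing that comes later.

\subsection{The argument in three dimensions}

On an oriented Riemannian 3-manifold, place side by side the complexes describing a flat $U(1)$-connection and a locally constant map to the circle $\RR/e\ZZ$:
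\[
\begin{array}{ccccccccccc}
\underline{-2}&&\underline{-1}&&\underline{0}&&\underline{1}&&\underline{2}&&\underline{3}\\[2pt]
\ZZ&\to&\Omega^0&\to&\Omega^1&\to&\Omega^2&\to&\Omega^3\\
&&e\ZZ&\to&\Omega^0&\to&\Omega^1&\to&\Omega^2&\to&\Omega^3
\end{array}
\]
No metric appears yet. An element of degree one is a pair of field strengths $(F,G)$, and a cocycle of degree zero is a pair of fields whose field strengths vanish.

Now divide out the pairs with $\star F=\kappa G$, along with everything in higher degrees. A cocycle of degree zero becomes a pair of fields whose field strengths solve this equation, and the quotient is charge-discretized electromagnetism. If we list the rows in the other order, divide both by $e$, and write the equation as $\star G=\kappa^{-1}F$, the same quotient is the charge-discretized compact boson.

\subsection{Earlier work, and what is new}

The theories, their interpretation as derived stacks, and the statement of duality are due to~\cite{EGSW}, building on the perturbative treatment of Saberi and Williams~\cite{SW}. Exchanging a potential with its dual is a classical idea. Becker, Benini, Schenkel, and Szabo~\cite{BBSS}, following Freed, Moore, and Segal~\cite{FMS}, realized it as a signed swap of two differential characters on globally hyperbolic spacetimes, at the level of gauge equivalence classes. Separating the metric-free Bianchi identities from the relation $\star F=\kappa G$ is the ``pre-metric'' point of view, used for flux quantization by Sati and Schreiber~\cite{SS}. For Deligne complexes see~\cite{Bry}, and for related recent work in the BV formalism see~\cite{Jiang}.

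The only proof we know for the derived stacks is that of~\cite[\S\S5.2--5.3]{EGSW}, which is not long. It embeds the theories in a four-parameter family of complexes, constructs three rescaling isomorphisms, and derives a normal form. It then swaps the rows, applies the Hodge star to the antifields, and passes through the normal form to reach the dual theory. Our map rests on the same swap, and our contribution is the quotient presentation. With it the family, the rescaling isomorphisms, and the normal form are not needed. Nor do we have to choose a map on antifields and match it to the differential. What remains to check is that two linear equations have the same solutions.

For compactification, the splitting into a topological and a perturbative part and the use of Hodge theory on the fiber come from~\cite[\S6]{EGSW}. A single projection operator replaces the two applications of the homological perturbation lemma made there. Massive Kaluza--Klein modes are classical, and the role of torsion is known in physics (see, e.g.,~\cite{ABGHS}). We claim only the sheaf-level statement and its proof.

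\section{The setting}
\label{sec: setting}

\subsection{Conventions}

Let $\ST$ be the site of oriented Riemannian $n$-manifolds, or that of oriented Lorentzian $n$-manifolds, with orientation-preserving isometric embeddings. Put $s=0$ in the first case and $s=1$ in the second. Fix $0\le p\le n-2$ and set
\[
q=n-p-2,\qquad \sigma=(-1)^{(p+1)(q+1)+s}.
\]
The Hodge star exchanges $\Omega^{p+1}$ and $\Omega^{q+1}$, and $\star\star=\sigma$ on both. The shift $[k]$ lowers degrees by $k$, and we do not let it alter the differential.

For $r\in\RR^\times$, the smooth \emph{Deligne complex} is
\[
\Del(r)=\bigl(\,r\ZZ\to\Omega^0\xrightarrow{\dd}\cdots\xrightarrow{\dd}\Omega^n\,\bigr),
\]
with $\Omega^0$ in degree zero and with the constant sheaf $r\ZZ$ mapping to constant functions. Since $r\ZZ=-r\ZZ$, multiplication by $\pm t$ is an isomorphism $\Del(r)\to\Del(tr)$ for every $t\in\RR^\times$.

\subsection{From complexes to derived stacks}
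\label{sec: stacks}

We follow~\cite[\S2 and Appendix~A]{EGSW}. For a spacetime $M$ and a dg manifold $T$, read $\Omega^k$ as the sections over $M\times T$ of the pullback of $\wedge^kT^*M$, with $\dd$ and $\star$ acting along $M$. After totalizing with the internal differential of $T$, a complex built from these and from constant sheaves is a presheaf of cochain complexes in $(M,T)$. It presents a sheaf on $\ST$ valued in derived stacks, by localization at quasi-isomorphisms, sheafification, truncation, and the Dold--Kan correspondence. These operations are functors, so isomorphic presheaves present isomorphic sheaves of derived stacks.

Sections~\ref{sec: quotient} and~\ref{sec: duality} are to be read on sections over an arbitrary pair $(M,T)$, with degrees counted before totalizing. The maps there are built from real scalars and $\star$. They therefore commute with morphisms of $\ST$, with change of $T$, and with the internal differential.\footnote{One may also replace $r\ZZ\to\Omega^0$ by the maps from $M\times T$ to the Lie group $\RR/r\ZZ$, as in~\cite[Appendix~A]{EGSW}. Multiplication by $\pm t$ is still an isomorphism $\Del(r)\to\Del(tr)$, and the proofs are unchanged.}

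\section{Maxwell theory as a quotient}
\label{sec: quotient}

We first recall the object of study. Where~\cite{EGSW} writes $\ZZ\xrightarrow{e}\Omega^0$, we identify $\ZZ$ with $e\ZZ$.

\begin{dfn}[{\cite[\S5.1]{EGSW}}]
For $\kappa,e\in\RR^\times$, the \emph{charge-discretized $p$-form Maxwell theory} $\Mxw_{p,n}\langle\kappa,e\rangle$ is the complex
\[
\left.
\begin{array}{c}
\phantom{e}\ZZ\to\Omega^0\xrightarrow{\dd}\cdots\xrightarrow{\dd}\Omega^p\\
\oplus\\
e\ZZ\to\Omega^0\xrightarrow{\dd}\cdots\xrightarrow{\dd}\Omega^q
\end{array}
\right\}
\xrightarrow{\ (A,C)\,\mapsto\,\star\dd A-\kappa\,\dd C\ }\Omega^{q+1},
\]
with $\Omega^p\oplus\Omega^q$ in degree zero. It presents the sheaf of derived stacks $\sMxw_{p,n}\langle\kappa,e\rangle$.
\end{dfn}

The two rows are truncations of $\Del(1)[p]$ and $\Del(e)[q]$. We undo the truncation and record the equation of motion separately.

\begin{dfn}
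Let $\cR_\kappa\subset\Del(1)[p]\oplus\Del(e)[q]$ consist of zero in degrees $\le0$, of the pairs
\[
\{(F,G)\in\Omega^{p+1}\oplus\Omega^{q+1}:\ \star F=\kappa G\}
\]
in degree one, and of everything in degrees $\ge2$.
\end{dfn}

This is a subcomplex, as it would be for any choice of subgroup in degree one.

\begin{lmm}
\label{lmm: quotient}
There is an isomorphism of complexes
\[
\bigl(\Del(1)[p]\oplus\Del(e)[q]\bigr)/\cR_\kappa\ \cong\ \Mxw_{p,n}\langle\kappa,e\rangle .
\]
\end{lmm}

\begin{proof}
The two sides coincide outside degree one. In degree one, the map $(F,G)\mapsto\star F-\kappa G$ is onto $\Omega^{q+1}$, has kernel $\cR^1_\kappa$, and sends $(\dd A,\dd C)$ to $\star\dd A-\kappa\,\dd C$.
\end{proof}

\section{Abelian duality}
\label{sec: duality}

\subsection{The theorem}
\label{sec: statement}

\begin{thm}[{\cite[\S5.3]{EGSW}}]
\label{thm: duality}
For all $0\le p\le n-2$ and all $\kappa,e\in\RR^\times$, there is an isomorphism
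\[
\sMxw_{p,n}\langle\kappa,e\rangle\ \cong\ \sMxw_{n-p-2,n}\langle1/\kappa,1/e\rangle
\]
of sheaves of derived stacks on oriented Riemannian, or oriented Lorentzian, $n$-manifolds.
\end{thm}

\begin{proof}
The swap $(a,c)\mapsto e^{-1}(c,\sigma a)$ is an isomorphism
\[
\Del(1)[p]\oplus\Del(e)[q]\ \xrightarrow{\ \cong\ }\ \Del(1)[q]\oplus\Del(1/e)[p].
\]
It carries $\cR_\kappa$ onto $\cR_{1/\kappa}$, because $\star\star=\sigma$ gives
\[
\star F=\kappa G\quad\Longleftrightarrow\quad\star G=\kappa^{-1}\sigma F.
\]
So the quotients are isomorphic, naturally in $(M,T)$. By Lemma~\ref{lmm: quotient} they present the two sides.
\end{proof}

\subsection{On the sign, with examples}

\begin{rmk}
The proof determines the map on the antifield $\phi=\star F-\kappa G$, namely $\phi\mapsto-(e\kappa)^{-1}\star\phi$. It also shows that dualizing twice is multiplication by $\sigma$. The argument in~\cite{EGSW} does not track this sign. The statement is unaffected, but the map needs it: when $\sigma=-1$, the unsigned swap carries $\cR_\kappa$ onto $\cR_{-1/\kappa}$.\fin
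\end{rmk}

\begin{eg}[Electromagnetism in four dimensions]
Take $p=q=1$ and $\kappa=e=1$. On Riemannian manifolds duality is the involution $(A,C)\mapsto(C,A)$. On Lorentzian manifolds it is $(A,C)\mapsto(C,-A)$, whose square is charge conjugation.\fin
\end{eg}

\begin{eg}[T-duality]
Take $p=q=0$, $\kappa=1$, and $e=R$ on a Riemannian surface, so that $\sigma=-1$. The equation $\star\dd u=\dd v$ says that $u+iv$ is a holomorphic map to $\CC/(\ZZ+iR\,\ZZ)$. Duality is multiplication by $-i/R$, which identifies this elliptic curve with $\CC/(\ZZ+iR^{-1}\ZZ)$.\fin
\end{eg}

\section{Compactification}

Let $X$ and $Y$ be oriented Riemannian manifolds of dimensions $x\ge1$ and $y$, with $Y$ closed and $n=x+y$. We compute the derived pushforward of $\Mxw_{p,n}\langle\kappa,e\rangle$ along $\pi\colon X\times Y\to X$. As in~\cite[\S6.2]{EGSW}, this is a statement about complexes of sheaves on $X$, so the test object is now a point.

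\subsection{Theories of higher rank and arbitrary degree}

\begin{dfn}
\label{dfn: higher rank}
Let $\Lambda\subset V$ and $\Lambda'\subset V'$ be lattices in finite-dimensional real vector spaces, and let $K\colon V'\to V$ be an isomorphism. For any integer $j$, put $k=x-j-2$ and
\[
\Mxw_{j,x}\langle\Lambda,\Lambda',K\rangle=
\Cone\Bigl(\Lambda[j]\oplus\Lambda'[k]\to
\bigl(\Omega^\bullet_X\otimes V[j]\oplus\Omega^\bullet_X\otimes V'[k]\bigr)/\cR_K\Bigr).
\]
Here $\cR_K$ is zero in degrees $\le0$, is $\{(F,G):\star F=KG\}$ in degree one, and is everything in degrees $\ge2$.
\end{dfn}

For $0\le j\le x-2$, the proof of Lemma~\ref{lmm: quotient} identifies this with the higher rank Maxwell theory of~\cite[\S6.1]{EGSW}. In the other cases there is no dynamics. Write $\Del(\Lambda)$ for $\Lambda\to\Omega^\bullet_X\otimes V$. Reading off degrees, the complex is
\begin{itemize}
\item $\Lambda[j+1]\oplus\Del(\Lambda')[k]$ if $j\le-2$;
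\item an extension of $\Lambda$ by $\Del(\Lambda')[x-1]$ if $j=-1$, where $\Lambda$ maps to the top forms by $u\mapsto-\mathrm{vol}_X\otimes K^{-1}u$;
\item given by the same descriptions, with the rows exchanged, if $k\le-1$.
\end{itemize}

\subsection{The result and a special case}

Let $V^\ell$ be the space of harmonic $\ell$-forms on $Y$, and let $\Lambda^\ell\subset V^\ell$ be the lattice of those with integral periods. Put
\[
K_\ell=(-1)^{\ell(x-p)}\star_Y^{-1}\colon V^{y-\ell}\to V^\ell .
\]
Applying the harmonic projection of $Y$ in each fiber gives an idempotent $h$ on $\pi_*\Omega^\bullet$ with image $\Omega^\bullet_X\otimes V^\bullet$. The \emph{sheaf of massive modes} on $X$ is
\[
\KK(U)=\{F\in\Omega^{p+1}(U\times Y):\ \dd F=0,\ \dd\star F=0,\ hF=0\}.
\]

\begin{thm}
\label{thm: compact}
The pushforward $\pi_*\Mxw_{p,n}\langle\kappa,e\rangle$ is quasi-isomorphic to the direct sum of
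\begin{itemize}
\item $\bigoplus_{\ell=0}^{y}\Mxw_{p-\ell,x}\langle\Lambda^\ell,\,e\Lambda^{y-\ell},\,\kappa K_\ell\rangle$,
\item the constant sheaf $H^\bullet_\tors(Y,\ZZ)[p+1]\oplus H^\bullet_\tors(Y,\ZZ)[q+1]$, and
\item the sheaf $\KK$, in degree zero.
\end{itemize}
\end{thm}

\begin{eg}[$x=3$, $y=1$, $p=1$]
On a circle of length $r$, the first summand is
\[
\Mxw_{1,3}\langle\kappa/r,e\rangle\oplus\Mxw_{0,3}\langle\kappa r,e\rangle,
\]
a photon and a compact boson. There is no torsion, and $\KK$ consists of the nonconstant Fourier modes of the field strength.\fin
\end{eg}

\subsection{Compactification, via harmonic projection}

Besides de Rham's theorem and homotopy invariance, we use two standard facts.
\begin{itemize}
\item[(H)] On a closed oriented Riemannian manifold, the forms are the orthogonal sum of the harmonic, exact, and coexact forms, and the harmonic forms compute de Rham cohomology~\cite[Chapter~6]{War}. By the K\"unneth formula, harmonic forms on a product are then sums of products of harmonic forms.
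\item[(F)] Every complex of abelian groups is quasi-isomorphic to its cohomology~\cite[Corollary~13.1.20]{KS}. Since real vector spaces are injective abelian groups, a map in the derived category into a complex of real vector spaces is therefore determined by its effect on cohomology.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm: compact}]
Put $\cP=(\Omega^\bullet[p]\oplus\Omega^\bullet[q])/\cR_\kappa$. By Lemma~\ref{lmm: quotient}, the theory is the cone of the composite
\[
\ZZ[p]\oplus\ZZ[q]\xrightarrow{(1,e)}\Omega^\bullet[p]\oplus\Omega^\bullet[q]\longrightarrow\cP .
\]
The terms of $\Omega^\bullet$, $\cR_\kappa$, and $\cP$ are fine sheaves. For them the derived pushforward is the ordinary one, and it commutes with the quotient.

\emph{The charges.} Let $H$ be $H^\bullet(Y,\ZZ)$ with zero differential, and let $H_X$ be the constant sheaf on $X$ with this stalk. By (F), choose $H\simeq R\Gamma(Y,\ZZ)$ inducing the identity on cohomology. Pullback to $X\times Y$ gives a map $H_X\to\pi_*\ZZ$. It is a quasi-isomorphism because $U\times Y\to Y$ is a homotopy equivalence for each ball $U\subset X$.

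Let $\eta\colon H_X\to\pi_*\Omega^\bullet$ send a class to the harmonic representative of its real image. Both $\eta$ and the composite $H_X\to\pi_*\ZZ\to\pi_*\Omega^\bullet$ are adjoint to maps $H\to\Omega^\bullet(X\times Y)$. These agree on cohomology, so by (F) they agree in the derived category. Hence
\begin{equation}
\label{eqn: cone}
\pi_*\Mxw_{p,n}\langle\kappa,e\rangle\simeq
\Cone\bigl(H_X[p]\oplus H_X[q]\xrightarrow{(\eta,\,e\eta)}\pi_*\cP\bigr).
\end{equation}

\emph{The splitting.} For $\alpha\in\Omega^i(X)$ and $\beta\in\Omega^\ell(Y)$ we have
\begin{equation}
\label{eqn: star}
\star(\alpha\wedge\beta)=(-1)^{\ell(x-i)}\star_X\alpha\wedge\star_Y\beta .
\end{equation}
Harmonic projection on $Y$ commutes with $\dd_Y$, with $\star_Y$, and with differentiation along $X$. So $h$ commutes with $\dd$ and $\star$, and it preserves $\pi_*\cR_\kappa$. Write $\Omega^\bullet_\perp$, $\cR_\perp$, and $\cP_\perp$ for its kernels on $\pi_*\Omega^\bullet$, $\pi_*\cR_\kappa$, and $\pi_*\cP$.

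Choose splittings $H^\ell(Y,\ZZ)\cong\Lambda^\ell\oplus H^\ell_\tors(Y,\ZZ)$. The map $\eta$ kills torsion and lands in the image of $h$. Thus \eqref{eqn: cone} is the direct sum of the stated torsion term, of $\cP_\perp$, and of the cone formed from the lattices and the image of $h$.

In that last cone, the relation $\star F=\kappa G$ links coefficients $V^\ell$ in the first row only with coefficients $V^{y-\ell}$ in the second. Their shifts are $j=p-\ell$ and $q-(y-\ell)=x-j-2$. By \eqref{eqn: star} with $i=p+1-\ell$, the relation between them reads $\star_XF=\kappa K_\ell G$. This is Definition~\ref{dfn: higher rank}, so we obtain the first summand.

\emph{The massive modes.} For a ball $U$, the inclusion $\Omega^\bullet(U)\otimes V^\bullet\to\Omega^\bullet(U\times Y)$ is a quasi-isomorphism, by (H) and homotopy invariance. Its complement $\Omega^\bullet_\perp$ is therefore acyclic, and so $\cP_\perp\simeq\cR_\perp[1]$. The right side lies in degrees $\ge0$. Its cocycles of degree zero are the pairs $(F,\kappa^{-1}\star F)$ of closed forms with $hF=0$, that is, the sections of $\KK$. The left side lies in degrees $\le1$. It remains to show that every germ $\phi$ of $\Omega^{q+1}_\perp$ equals $\star\dd A-\kappa\,\dd C$ for some germs $A,C$ of $\Omega^\bullet_\perp$.

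A small ball around the given point of $X$ embeds isometrically in a closed oriented manifold $\bar X$, for instance a sphere with a suitable metric. Multiply $\phi$ by a bump function on this ball that equals $1$ near the point, and extend by zero to $\bar X\times Y$. We still have $h\phi=0$. By (H), the orthogonal projection $h$ fixes the harmonic forms of $\bar X\times Y$, so $\phi$ is orthogonal to them. By (H) again, $\phi=\star\dd A-\kappa\,\dd C$ for some $A$ and $C$. Applying $1-h$ puts $A$ and $C$ in $\Omega^\bullet_\perp$.
\end{proof}

\subsection{On the earlier formula}

The formula in~\cite[\S6.2]{EGSW} lists Maxwell theories on $X$ for $0\le p-\ell\le x-1$, Deligne complexes for the remaining $\ell$, and the torsion term. Theorem~\ref{thm: compact} adds the lattices that accompany those Deligne complexes, makes the couplings $K_\ell$ explicit, and adds $\KK$. The earlier list can be read as describing massless fields, but it does not compute the pushforward.

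\begin{prp}
\label{prp: counter}
Let $X=\RR$, let $Y=(\RR/2\pi\ZZ)^y$ be a flat torus with $y\ge1$, and let $p=0$. Then $\pi_*\Mxw_{0,n}\langle\kappa,e\rangle$ is not quasi-isomorphic to the complex given in~\cite[\S6.2]{EGSW}.
\end{prp}

The case $y=3$ falls under one of the examples worked out there.

\begin{proof}
For $X=\RR$, that complex is assembled from constant sheaves and from copies of $\Omega^0\xrightarrow{\dd}\Omega^1$ and $\Omega^0\xrightarrow{\star\dd}\Omega^0$. Both of these resolve the constant sheaf $\RR$, so all its cohomology sheaves are constant. If the claim failed, then $\KK$ would be a direct summand of a constant sheaf, and its sections over any interval would extend to $\RR$.

Let $t$ be the coordinate on $X$ and $\theta$ the first coordinate on $Y$. For $t<\log2$, put
\[
F=\dd\,\mathrm{Re}\,\frac{1}{2-e^{t+i\theta}}=\sum_{m\ge1}2^{-m-1}\,\dd\bigl(e^{mt}\cos m\theta\bigr),
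\]
where $e^{(\cdot)}$ denotes the exponential. This is the differential of a harmonic function, and it has no constant Fourier mode in $\theta$. So $F$ is a section of $\KK$ over $(-\infty,\log2)$. It is unbounded near $t=\log2$, $\theta=0$, and hence does not extend.
\end{proof}

\begin{rmk}
The discrepancy enters in~\cite[\S6.4]{EGSW}, where the part of the complex built from coexact forms on $Y$ is asserted to be acyclic. For $y=1$ and $\kappa=1$ in the example above, the differential is
\[
(u,v)\mapsto(u_t-v_\theta)\,\dd\theta-(u_\theta+v_t)\,\dd t .
\]
On functions of mean zero, we may cancel $v$ against the $\dd\theta$ component by setting $v=\partial_\theta^{-1}u_t$. This leaves $u\mapsto-(u_\theta+\partial_\theta^{-1}u_{tt})\,\dd t$. The reduced complex in~\cite{EGSW} keeps only the first term, which is invertible. The full operator is $-\partial_\theta^{-1}$ times the Laplacian, and its kernel gives $\KK$. Theorem~\ref{thm: duality} does not depend on any of this.\fin
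\end{rmk}

\end{document}
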